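\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Notation}[Proposition]{Notation}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Supercongruences of large order]{Supercongruences of large order and the algebraic independence of cyclotomic multiple harmonic values}
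\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of primes $p$ for which the $p$-th terms of two P-recursive sequences with no common factor are both divisible by $p^{r}$. The bound saves a power of $r$ and requires no hypothesis on the growth of the sequences. It follows that the two congruences cannot hold together beyond the order $(\log p)^{C}$, outside a set of primes of density zero.

We apply the method to cyclotomic multiple harmonic values, which are infinite sums of $p$-adic cyclotomic multiple zeta values by a theorem of Jarossay. Modulo the quasi-shuffle relations, the polynomial relations which they satisfy to all orders in $p$ are multiples of a single irreducible polynomial. Hence the values indexed by Lyndon words are algebraically independent once at most one of them is removed.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

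\section{Introduction}

\subsection{Multiple harmonic sums and $p$-adic cyclotomic multiple zeta values}

Fix an integer $N\geq 1$. A \emph{word} is a finite sequence $w=((n_{1},\rho_{1}),\ldots,(n_{d},\rho_{d}))$, where the $n_{i}$ are positive integers and the $\rho_{i}$ are $N$-th roots of unity. Its depth is $d$ and its weight is $n_{1}+\cdots+n_{d}$. The cyclotomic multiple harmonic sums are the numbers
\begin{equation}\label{eq:mhs}
H_{n}(w)=\sum_{0<m_{1}<\cdots<m_{d}<n}\frac{\rho_{1}^{m_{1}}\cdots\rho_{d}^{m_{d}}}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}}\in\mathbb{Q}(\mu_{N}),\qquad H_{n}(\emptyset)=1 .
\end{equation}
They multiply according to the quasi-shuffle product. The quasi-shuffle algebra is the polynomial algebra on the set $\mathcal{L}$ of Lyndon words \cite{Hoffman}, so every sum (\ref{eq:mhs}) is a polynomial in those with $w\in\mathcal{L}$.

Take for $n$ a prime $p\nmid N$. Jarossay \cite{J1} expanded $H_{p}(w)$ as a series of $p$-adic cyclotomic multiple zeta values ($p$CMZVs), which proved and generalized a conjecture of Akagi, Hirose and Yasuda. For $N=1$, if $\Phi_{p}$ is the generating series of $p$-adic multiple zeta values and brackets denote coefficients, the expansion is
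\begin{equation}\label{eq:jarossay}
p^{n_{1}+\cdots+n_{d}}H_{p}(n_{1},\ldots,n_{d})=(-1)^{d}\sum_{l\geq 0}\big(\Phi_{p}^{-1}e_{1}\Phi_{p}\big)\big[e_{0}^{l}e_{1}e_{0}^{n_{d}-1}e_{1}\cdots e_{0}^{n_{1}-1}e_{1}\big].
\end{equation}
Up to normalization, the sequences $(H_{p}(w))_{p}$ are the \emph{cyclotomic multiple harmonic values} of \cite{J2} attached to the first iterate of the Frobenius.

\subsection{The question of supercongruences of large order}

Through (\ref{eq:jarossay}), relations between $p$CMZVs give congruences between the $H_{p}(w)$ modulo powers of $p$. One expects that there are no congruences other than those of motivic origin. Modulo $p$, this is the expectation behind the conjecture of Kaneko and Zagier and behind the last section of \cite{J1}. Modulo all powers of $p$, it is a conjecture of Rosen \cite{Rosen}.

We study the part of this problem which concerns finitely many sums and all powers of $p$. Let $k$ be a number field, equal to $\mathbb{Q}(\mu_{N})$ whenever we deal with (\ref{eq:mhs}). For each $p$, choose any extension $v_{p}$ to $k$ of the $p$-adic valuation, with $v_{p}(p)=1$. For $f\in k[t,(z_{w})_{w\in\mathcal{L}}]$, write
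\[
f[p]=f\big(p,(H_{p}(w))_{w\in\mathcal{L}}\big).
\]
We call $f$ an \emph{asymptotic relation} on an infinite set of primes $S$ if $v_{p}(f[p])\to\infty$ when $p\to\infty$ in $S$. The question is whether a non-zero asymptotic relation exists.

As functions of $n$, multiple harmonic sums are known to be independent; see \cite{AS} and \cite{HMS}. This does not answer the question. The numerator of $f[p]$ can have size $e^{cp}$, so non-vanishing gives only $v_{p}(f[p])=O(p/\log p)$.

The first unconditional results on the absence of congruences are recent. Matsusaka \cite{Matsusaka} proved that some finite multiple zeta value of positive weight is non-zero, and \cite{NW} proves that there are infinitely many non-Wolstenholme primes and infinitely many non-Wieferich primes. These results concern specific sums of small weight. The closest work to ours is \cite{LPF}. It bounds on average over $p$ the valuations of the numbers $\gamma^{p-1}-1$, and proves for instance $\sum_{p\leq Y}v_{p}(F_{p-(p/5)})\log p\ll Y^{3/2}$ for the Fibonacci numbers. There the recurrences have constant coefficients and one congruence is enough. Here we allow all linear recurrences with polynomial coefficients, and we need two congruences.

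\subsection{Summary of the paper}

Let $A\in\GL_{s}(k(x))$, and let $n_{0}\geq1$ be an integer such that $A$ and $A^{-1}$ have no pole at the integers $\geq n_{0}$. Put
\[
U_{n}=A(n-1)A(n-2)\cdots A(n_{0})\qquad(n\geq n_{0}),
\]
and let $R_{A}$ be the $k$-algebra of sequences indexed by $n\geq n_{0}$ which is generated by the entries of $U_{n}$. Any finite family of P-recursive sequences with values in $k$ lies in such an algebra, after removing finitely many terms. We write $\dim$ for the Krull dimension.

A system of congruences says that $U_{p}$ is $p$-adically close to a fixed subvariety $Z$ of the space of matrices. We use it through the identity
\begin{equation}\label{eq:key}
A(t-1)\cdots A(t-m)\big|_{t=p}=U_{p}\,U_{p-m}^{-1}.
\end{equation}
The left-hand side is the value at $p$ of a rational function which does not depend on $p$. The right-hand side is close to the translate $ZU_{j}^{-1}$, where $j=p-m$.

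After the preliminaries of \S1, we prove in \S2 a zero estimate for the rational functions
\[
g_{m}(t)=F\big(t-m,\,A(t-1)\cdots A(t-m)\big),
\]
where $F$ is a polynomial (Proposition \ref{prop:zero}). In \S3 we choose $F$ of small height which vanishes on $\{j\}\times ZU_{j}^{-1}$ for all $j\leq Y$ (Proposition \ref{prop:aux}). The zero estimate provides a small $m$ such that $g_{m}$ has small order at $t=0$. By (\ref{eq:key}), the first non-zero Taylor coefficient of $g_{m}$ is then divisible by every prime $p\leq Y$, not too small, at which the congruences hold to a large order. Comparing with the height of this coefficient bounds the number of these primes. The applications are in \S4.

\subsection{Main result and applications}

\begin{MainTheorem}
\emph{(i) (P-recursive sequences)} Let $u^{(1)},\ldots,u^{(g)}\in R_{A}$ satisfy
\begin{equation}\label{eq:codim}
\dim R_{A}/(u^{(1)},\ldots,u^{(g)})\leq\dim R_{A}-2 .
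\end{equation}
There are $C,\kappa>0$ such that, for all integers $2\leq r\leq Y$,
\[
\#\big\{n_{0}\leq p\leq Y : v_{p}(u^{(i)}_{p})\geq r\text{ for all }i\big\}\leq C\,r^{-\kappa}\,Y .
\]

\emph{(ii) (harmonic sums)} Let $f_{1},\ldots,f_{g}\in k[t,(z_{w})_{w\in\mathcal{L}}]$ have no common non-constant factor. There are $C,\kappa>0$ such that, for all integers $2\leq r\leq Y$,
\[
\#\big\{p\leq Y : v_{p}(f_{i}[p])\geq r\text{ for all }i\big\}\leq C\,r^{-\kappa}\frac{Y}{\log Y}.
\]

\emph{(iii) (algebraic independence)} Let $S$ be a set of primes of positive upper density. The asymptotic relations on $S$ are all multiples of one irreducible polynomial. There is a word $w_{0}\in\mathcal{L}$ such that no non-zero asymptotic relation on $S$ involves only $p$ and the $H_{p}(w)$ with $w\in\mathcal{L}\setminus\{w_{0}\}$.
\end{MainTheorem}

In (\ref{eq:codim}) the zero ring has dimension $-\infty$. This hypothesis is the meaning we give to ``no common factor''.

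Part (i) covers sequences of factorial growth, such as the one in Wilson's theorem (Example \ref{ex:wilson}). It implies $\min_{i}v_{p}(u^{(i)}_{p})\leq(\log p)^{C}$ for almost all $p$ (Corollary \ref{cor:polylog}). Part (iii) says that the series of $p$CMZVs given by (\ref{eq:jarossay}) and its cyclotomic version, indexed by Lyndon words of all weights and depths, are algebraically independent to all orders in $p$, with at most one exception.

These results fall short of the conjectures of \S0.2. We do not exclude the last relation in (iii); Remark \ref{rem:limit} shows where the proof needs codimension two. We prove nothing about an individual $p$CMZV, nor about congruences modulo the first power of $p$.

\section{Setting for the auxiliary polynomial}

We fix the notation (\S1.1), establish two lemmas on the ideal defined by the congruences (\S1.2), and describe the system satisfied by multiple harmonic sums (\S1.3).

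\subsection{Notation}

Until the end of \S3 we fix $A$, $n_{0}$ and $u^{(1)},\ldots,u^{(g)}$ satisfying (\ref{eq:codim}). We put
\[
r_{p}=\min_{i}v_{p}(u_{p}^{(i)}).
\]
The letter $c$ stands for a constant $>1$ which depends only on these data and on $k$, and which may change from one occurrence to the next.

\begin{Notation}\label{not:main}
(i) $\cO$ is the ring of integers of $k$. The \emph{size} of an element of $k$ is the largest absolute value of its complex conjugates.

(ii) We fix $q\in\cO[x]$, with no zero at the integers $\geq n_{0}$, such that $qA$ and $qA^{-1}$ have entries in $\cO[x]$.

(iii) $y$ is an $s\times s$ matrix of variables. For an integer $K\geq 2$, $V_{K}$ is the space of polynomials of degree $\leq K$ in $k[y]$, and $\nu=\dim V_{K}\leq(K+1)^{s^{2}}$.

(iv) $\ev:k[y]\to R_{A}$ is the surjection $G\mapsto(G(U_{n}))_{n}$, and $\mathfrak{a}\subset k[y]$ is the inverse image of the ideal $(u^{(1)},\ldots,u^{(g)})$.

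(v) $\mathcal{B}_{K}$ is a set of monomials of $V_{K}$ which $\ev$ maps to a basis of $\ev(V_{K})$, and $D_{K}=\dim_{k}V_{K}/(\mathfrak{a}\cap V_{K})$.
\end{Notation}

The numbers $\#\mathcal{B}_{K}$ and $D_{K}$ are the affine Hilbert functions of $R_{A}$ and of $k[y]/\mathfrak{a}$. For large $K$ they are polynomials whose degrees are the Krull dimensions. Hence (\ref{eq:codim}) gives
\begin{equation}\label{eq:hilbert}
D_{K}\leq c\,K^{-2}\,\#\mathcal{B}_{K}.
\end{equation}
This is our only use of (\ref{eq:codim}).

\subsection{Normal forms and valuations}

Fix a monomial order which refines the degree, and a monic Gr\"obner basis $(\gamma_{i})$ of $\mathfrak{a}$. Let $a$ be a positive integer such that all the $a\gamma_{i}$ lie in $\cO[y]$.

\begin{Lemma}\label{lem:nf}
There is a linear map $V_{K}\to k^{D_{K}}$ with kernel $\mathfrak{a}\cap V_{K}$ whose matrix in the basis of monomials has entries in $\cO$ of size at most $c^{\nu}$.
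\end{Lemma}

\begin{proof}
List the monomials of $V_{K}$ in increasing order. The normal form of a monomial is either that monomial, or a combination of the normal forms of smaller monomials, whose coefficients are up to sign those of one of the $\gamma_{i}$. By induction, the normal form of the $l$-th monomial has coefficients in $a^{-l}\cO$ of size at most $c^{l}$. We take $a^{\nu}$ times the normal form.
\end{proof}

\begin{Lemma}\label{lem:val}
Let $p>c$ and $n_{0}\leq j\leq p$. If $G\in V_{K}$ has coefficients in $\cO$ and $G(yU_{j}^{-1})\in\mathfrak{a}$, then
\[
v_{p}\big(G(U_{p}U_{j}^{-1})\big)\geq r_{p}-cK .
\]
\end{Lemma}

\begin{proof}
For large $p$, the reduction of $q$ at $v_{p}$ is non-zero. So at most $\deg q$ of the integers $i\in[n_{0},p-1]$ satisfy $v_{p}(q(i))>0$. For each of them $v_{p}(q(i))\leq c$, because the norm of $q(i)$ is a non-zero integer of absolute value at most $p^{c}$. Therefore the entries of $U_{j}^{-1}$ and of $U_{p}$ have valuation $\geq-c$.

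Each sequence $\ev(\gamma_{i})$ is a combination of $u^{(1)},\ldots,u^{(g)}$ whose coefficients are fixed polynomials in $U_{n}$. Thus $v_{p}(\gamma_{i}(U_{p}))\geq r_{p}-c$.

The coefficients of $G(yU_{j}^{-1})$ have valuation $\geq-cK$. If $p\nmid a$, the division algorithm writes this polynomial as $\sum h_{i}\gamma_{i}$, where the $h_{i}\in V_{K}$ also have coefficients of valuation $\geq-cK$. We conclude by evaluating at $y=U_{p}$.
\end{proof}

\subsection{The harmonic system}

If $w$ is obtained by appending the letter $(n_{d},\rho_{d})$ to $w'$, then for $\xi\in\mu_{N}$,
\begin{equation}\label{eq:rec}
\xi^{n+1}H_{n+1}(w)=\xi\cdot\xi^{n}H_{n}(w)+\xi\, n^{-n_{d}}\cdot(\xi\rho_{d})^{n}H_{n}(w').
\end{equation}
For the empty word the last term is absent.

\begin{Definition}\label{def:harm}
Let $W\geq1$. The \emph{harmonic system of weight $W$} is the block diagonal matrix $A$ with the following two blocks. The first is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The second is the matrix of the recurrence (\ref{eq:rec}), indexed by the pairs $(w,\xi)$ with $w$ of weight $\leq W$. We take $n_{0}=1$ and $q=x^{W}$. We refer to this situation as \emph{the harmonic case}.
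\end{Definition}

This matrix is triangular, with roots of unity on the diagonal. In the second block, each factor $x^{-n_{d}}$ corresponds to a change of weight by $n_{d}$. This justifies the choice of $q$, and it shows the following.
\begin{equation}\label{eq:shape}
\parbox{0.82\textwidth}{Each entry of $A(t-1)\cdots A(t-m)$ is a sum of at most $(m+1)^{W}$ terms $\xi\prod_{i=1}^{m}(t-i)^{-e_{i}}$, with $\xi\in\mu_{N}$, $e_{i}\geq0$ and $\sum e_{i}\leq W$.}
\end{equation}

\begin{Lemma}\label{lem:height}
Let $Y\geq3$. Put $\Theta=1$ in the harmonic case and $\Theta=\log Y$ in general. For $n_{0}\leq j\leq Y$ there is a non-zero $a_{j}\in\cO$ such that $a_{j}$ and the entries of $a_{j}U_{j}^{-1}$ are elements of $\cO$ of size at most $\exp(cY\Theta)$.
\end{Lemma}

\begin{proof}
In general, take $a_{j}=q(n_{0})\cdots q(j-1)$. In the harmonic case, apply (\ref{eq:shape}) with $t=j$ and $m=j-1$. The entries of $U_{j}$ have size at most $Y^{W}$ and denominator dividing $\lcm(1,\ldots,Y)^{W}\leq e^{cY}$. Since $\det U_{j}$ is a root of unity, Cramer's formulas show that $a_{j}=\lcm(1,\ldots,Y)^{sW}$ is suitable.
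\end{proof}

\section{The zero estimate}

We prove a form of Shidlovskii's lemma \cite{Shidlovskii} for difference systems. In \S3 the degree $K$ grows with $Y$, so the dependence on $K$ has to be polynomial. As in the differential case \cite{BB}, we obtain it by bounding the degrees of invariant subspaces with the formal exponents at infinity (\S2.2).

\subsection{The shift operator}

\begin{Definition}
Let $\sigma$ be the automorphism of $k(x)\otimes V_{K}$ given by
\[
(\sigma F)(x,y)=F\big(x-1,\,yA(x-1)\big).
\]
It is semilinear over $x\mapsto x-1$. For $F\in k(x)\otimes V_{K}$ and $m\geq0$, with $\mathbf{1}$ the identity matrix, we put
\[
g_{m}(t)=(\sigma^{m}F)(t,\mathbf{1})=F\big(t-m,\,A(t-1)\cdots A(t-m)\big)\in k(t).
\]
\end{Definition}

The operator $\sigma$ acts also on tensor and exterior powers. The order $\ord_{\alpha}$ of a vector of rational functions at a point $\alpha$ is the minimum of the orders of its coordinates. A vector of polynomials is \emph{primitive} if its coordinates have no common zero.

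\begin{Lemma}\label{lem:nonzero}
If $F=\sum_{b\in\mathcal{B}_{K}}f_{b}(x)b(y)$ with $f_{b}\in k[x]$ not all zero, then the $g_{m}$ are not all zero.
\end{Lemma}

\begin{proof}
Otherwise $F(x,A(x+m-1)\cdots A(x))=0$ for all $m$. This remains true after dividing $F$ by a power of $x-n_{0}$, so we may assume $F(n_{0},y)\neq0$. At $x=n_{0}$ we get $F(n_{0},U_{n})=0$ for all $n\geq n_{0}$. This contradicts the choice of $\mathcal{B}_{K}$.
\end{proof}

\subsection{The degree of an invariant line}

We use the following consequence of the formal classification of difference systems (\cite{Turrittin}; \cite[\S6.1]{PS}). For any $B\in\GL_{n}(\mathbb{C}(x))$ there are an integer $\beta\geq1$ and a matrix $T\in\GL_{n}(\mathbb{C}((x^{-1/\beta})))$ such that $T(x)^{-1}B(x)T(x-1)$ is block diagonal, with blocks of the form
\begin{equation}\label{eq:block}
\delta(x)\big(1+E\,x^{-1}+O(x^{-1-1/\beta})\big).
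\end{equation}
Here $\delta$ is a non-zero scalar series and $E$ is a constant matrix.

\begin{Lemma}\label{lem:degree}
Let $\omega\in k[x]\otimes\bigwedge^{\ell}V_{K}$ be primitive, with $\sigma\omega=\lambda\omega$ for some $\lambda\in k(x)$. Then $\deg\omega\leq cK\ell$.
\end{Lemma}

\begin{proof}
Embed $k$ in $\mathbb{C}$. Let $V_{1}$ be the space of polynomials of degree $\leq1$ in $y$. On $k(x)\otimes V_{1}$ we have $(\sigma G)(x)=B(x)G(x-1)$, where $q(x-1)B(x)^{\pm1}$ has polynomial entries. Put $h=K\ell$. Since $V_{K}\simeq\Sym^{K}V_{1}$, there is a linear embedding $\bigwedge^{\ell}V_{K}\subset V_{1}^{\otimes h}$ compatible with $\sigma$. So
\[
B(x)^{\otimes h}\,\omega(x-1)=\lambda(x)\,\omega(x).
\]
As $\omega(x)$ and $\omega(x-1)$ are primitive, $|\ord_{\alpha}\lambda|\leq h\ord_{\alpha}q(x-1)$ for all $\alpha\in\mathbb{C}$.

For a non-zero series $f\in\mathbb{C}((x^{-1/\beta}))$ with leading term $f_{0}x^{e}$, let $\res f$ be the coefficient of $x^{-1}$ in $\log(f/f_{0}x^{e})$. This is a homomorphism, and $\res(x-\alpha)=-\alpha$. Hence $|\res\lambda|\leq ch$.

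Choose $T$ for $B$ as above and write $\omega=T^{\otimes h}\omega'$. Let $e$ be the largest exponent of $x$ in $\omega'$, so that $\deg\omega\leq e+ch$. The $h$-th tensor power of $T(x)^{-1}B(x)T(x-1)$ is again block diagonal with blocks of the form (\ref{eq:block}). For these blocks $|\res\delta|\leq ch$, and $E$ has operator norm at most $ch$, being a sum of $h$ operators of bounded norm.

Take a block in which the component of $\omega'$ is $\eta=x^{e}(\eta_{0}+O(x^{-1/\beta}))$ with $\eta_{0}\neq0$. We have $\eta(x-1)=\eta(x)-e\,x^{e-1}\eta_{0}+O(x^{e-1-1/\beta})$. The equation satisfied by $\eta$ thus reads
\[
(\lambda/\delta-1)\,\eta=x^{e-1}(E-e)\eta_{0}+O(x^{e-1-1/\beta}).
\]
It follows that $\lambda/\delta=1+\tau x^{-1}+O(x^{-1-1/\beta})$, where $\tau\eta_{0}=(E-e)\eta_{0}$. Then $\tau=\res\lambda-\res\delta$, and $e+\tau$ is an eigenvalue of $E$. So $|e|\leq ch$.
\end{proof}

\subsection{The order at the origin}

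\begin{Proposition}\label{prop:zero}
Let $L,M\geq1$ be integers, and let $F=\sum_{b\in\mathcal{B}_{K}}f_{b}(x)b(y)\neq0$ with $f_{b}\in k[x]$ of degree $\leq L$. There is an integer $m$ with $1\leq m\leq M+\nu$ such that $g_{m}\neq0$ and
\[
\ord_{0}g_{m}\leq K^{c}\,(1+L/M).
\]
\end{Proposition}

\begin{proof}
Let $\mathcal{N}$ be the $k(x)$-span of the $\sigma^{i}F$, $i\geq0$, and let $\ell\leq\nu$ be its dimension. Then $\sigma\mathcal{N}=\mathcal{N}$, and $F,\sigma F,\ldots,\sigma^{\ell-1}F$ is a basis of $\mathcal{N}$. Write
\[
\Omega=F\wedge\sigma F\wedge\cdots\wedge\sigma^{\ell-1}F=\varphi\,\omega,
\]
with $\varphi\in k(x)$ and $\omega$ primitive. The line spanned by $\omega$ is stable under $\sigma$, so $\deg\omega\leq cK\ell$ by Lemma \ref{lem:degree}.

(a) \emph{A point where $\varphi$ has small order.} Let $Q=\prod_{i=1}^{\ell}q(x-i)^{K\ell}$. Then $Q\Omega$ is a vector of polynomials of degree at most $\ell L+cK\ell^{2}$. Since $\omega$ is primitive, $Q\varphi$ is a non-zero polynomial of at most that degree. So there is $m'\in[1,M]$ with
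\[
\ord_{-m'}\varphi\leq(\ell L+cK\ell^{2})/M .
\]

(b) \emph{The shifted basis at the origin.} For every $m$, the polynomial $\prod_{i=1}^{m}q(x-i)$ has order at most $\deg q$ at $0$. Hence $A(x-1)\cdots A(x-m)$ and its inverse have order $\geq-\deg q$ at $0$. Since $F$ has polynomial coefficients and $\omega$ is primitive, this gives, uniformly in $m$,
\[
\ord_{0}\sigma^{m}F\geq-cK,\qquad\ord_{0}\sigma^{m}\omega\leq cK\ell .
\]
As $\sigma^{m'}\Omega=\varphi(x-m')\,\sigma^{m'}\omega$, we obtain $\ord_{0}\sigma^{m'}\Omega\leq\ord_{-m'}\varphi+cK\ell$.

(c) \emph{An element of $\mathcal{N}$ of small degree.} The contractions of $\omega$ with $\ell-1$ coordinate forms span $\mathcal{N}$, and they are vectors of polynomials of degree $\leq\deg\omega$. By Lemma \ref{lem:nonzero}, the linear form $G\mapsto G(x,\mathbf{1})$ does not vanish on $\mathcal{N}$. So one of these contractions $G$ satisfies $G(x,\mathbf{1})\neq0$, and then $\ord_{0}G(x,\mathbf{1})\leq cK\ell$.

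(d) Write $G=\sum_{i=0}^{\ell-1}\alpha_{i}\,\sigma^{m'+i}F$ with $\alpha_{i}\in k(x)$. The vector $\alpha_{i}\,\sigma^{m'}\Omega$ is obtained from the wedge product $\sigma^{m'}\Omega$ by replacing the factor $\sigma^{m'+i}F$ with $G$. By (b), $\ord_{0}\alpha_{i}\geq-\ord_{-m'}\varphi-cK\ell$. Now $G(x,\mathbf{1})=\sum\alpha_{i}(x)g_{m'+i}(x)$. By (c), there is $i<\ell$ such that
\[
\ord_{0}g_{m'+i}\leq\ord_{-m'}\varphi+cK\ell .
\]
The result follows from (a) and from $\ell\leq\nu\leq K^{c}$.
\end{proof}

\section{The auxiliary polynomial}

We construct $F$ (\S3.1), extract from it a number divisible by the primes which we want to count (\S3.2), and bound that number (\S3.3). This proves part (i) of the theorem and the estimate needed for part (ii) (\S3.4).

\subsection{Construction}

Let $K_{0}$ and $C_{0}$ be sufficiently large constants. The constants $c$ do not depend on them. Let $K$ and $Y$ be integers with $K\geq K_{0}$ and $K^{C_{0}}\leq Y$. We put
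\[
L=\lceil K^{-1/2}Y\rceil,\qquad M=\lceil K^{-3/2}Y\rceil .
\]
Then
\begin{equation}\label{eq:param}
\nu\leq M,\qquad L/M\leq2K,\qquad L+KM\leq4K^{-1/2}Y .
\end{equation}

We use Siegel's lemma in the following form \cite[Ch.~I, \S2]{Lang}. Consider $n'$ homogeneous linear equations in $n\geq2n'$ unknowns, with coefficients in $\cO$ of size at most $H\geq1$. They have a non-zero solution in $\cO^{n}$ of size at most $c\,(cnH)^{2n'/n}$.

\begin{Proposition}\label{prop:aux}
There is a non-zero polynomial
\[
F(x,y)=\sum_{b\in\mathcal{B}_{K}}\ \sum_{i=0}^{L-1}f_{b,i}\binom{x}{i}\,b(y),
\]
with $f_{b,i}\in\cO$ of size at most $\exp(cK^{-1/2}Y\Theta)$, such that $F(j,yU_{j}^{-1})\in\mathfrak{a}$ for all integers $j\in[n_{0},Y]$.
\end{Proposition}

\begin{proof}
Apply the map of Lemma \ref{lem:nf} to $a_{j}^{K}F(j,yU_{j}^{-1})$, with $a_{j}$ as in Lemma \ref{lem:height}. The conditions become at most $D_{K}Y$ linear equations in the $L\,\#\mathcal{B}_{K}$ unknowns $f_{b,i}$. Their coefficients lie in $\cO$. Since $\binom{j}{i}\leq2^{Y}$ and $\nu\leq Y$, these coefficients have size at most $\exp(cKY\Theta)$.

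By (\ref{eq:hilbert}), the ratio of the number of equations to the number of unknowns is at most $cK^{-3/2}$, which is $\leq1/2$ for $K\geq K_{0}$. Siegel's lemma gives a solution of size at most $\exp(cK^{-3/2}\cdot KY\Theta)$.
\end{proof}

Proposition \ref{prop:zero} and (\ref{eq:param}) provide an integer $m\in[1,2M]$ with $g_{m}\neq0$ and $\ord_{0}g_{m}\leq K^{c}$. We fix it and put
\[
P(t)=g_{m}(t)\prod_{i=1}^{m}q(t-i)^{K}.
\]
This is a non-zero polynomial, and $L!\,P\in\cO[t]$. Write
\begin{equation}\label{eq:gamma}
P(t)=\gamma\,t^{o}+O(t^{o+1}),\qquad\gamma\neq0,\qquad o\leq K^{c}.
\end{equation}

\subsection{Divisibility of the first coefficient}

\begin{Proposition}\label{prop:div}
If $L+2M+c<p\leq Y$ and $r_{p}\geq K^{C_{0}}$, then $v_{p}(\gamma)>0$.
\end{Proposition}

\begin{proof}
The integer $j=p-m$ lies in $[n_{0},Y]$, and $g_{m}(p)=F(j,U_{p}U_{j}^{-1})$ by (\ref{eq:key}). The polynomial $F(j,y)$ has coefficients in $\cO$, and the $q(p-i)$ lie in $\cO$. By Proposition \ref{prop:aux} and Lemma \ref{lem:val},
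\[
v_{p}(P(p))\geq K^{C_{0}}-cK>o,
\]
provided $C_{0}$ is large enough. Since $p>L$, the coefficients of $P$ are integral at $v_{p}$, so $v_{p}(P(p)-\gamma p^{o})\geq o+1$. Hence $v_{p}(\gamma p^{o})>o$.
\end{proof}

\subsection{Height of the first coefficient}

In the harmonic case we need a bound for denominators which is logarithmic in the order of differentiation. A bound of this type is used by Fischler in \cite{Fischler}.

\begin{Lemma}\label{lem:denom}
Let $X,e\geq1$ and $o\geq0$ be integers. There is a positive integer $\Delta(X,e)\leq\exp(c\,eX\log(o+2))$, with no prime factor $>X$, which is a common denominator of the coefficients of $1,t,\ldots,t^{o}$ in all the products $\prod_{i=1}^{X}(1-t/i)^{e_{i}}$ with $0\leq e_{i}\leq e$.
\end{Lemma}

\begin{proof}
Each of these coefficients is a sum of terms $\pm1/(i_{1}\cdots i_{l})$, where $l\leq o$ and each integer of $[1,X]$ occurs at most $e$ times. A prime power $n$ divides at most $\min(o,e\lfloor X/n\rfloor)$ of the factors $i_{1},\ldots,i_{l}$. With $\Lambda$ the von Mangoldt function, we can therefore take
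\[
\log\Delta(X,e)=\sum_{n\leq X}\Lambda(n)\min\big(o,e\lfloor X/n\rfloor\big).
\]
The terms with $n\leq X/(o+1)$ contribute at most $cX$ by Chebyshev's bound. The others contribute at most $eX(\log(o+1)+c)$ by Mertens' formula $\sum_{n\leq X}\Lambda(n)/n=\log X+O(1)$.
\end{proof}

\begin{Proposition}\label{prop:size}
Put $\Theta'=\log K$ in the harmonic case and $\Theta'=\log Y$ in general. There is $\theta\in\mathbb{Q}^{\times}$, which is a unit at all primes $>L+2M$, such that $\theta\gamma$ lies in $\cO$ and has size at most $\exp(cK^{-1/2}Y\Theta')$.
\end{Proposition}

\begin{proof}
Fix any complex embedding of $k$. Call \emph{length} of a polynomial the sum of the absolute values of its coefficients; it is submultiplicative.

(a) \emph{The general case.} Take $\theta=L!$. For $i\leq m$, the polynomial $q(t-i)$ and the entries of $q(t-i)A(t-i)$ have length at most $Y^{c}$. For $i<L$, the polynomial $L!\binom{t-m}{i}$ has length at most $Y^{cL}$. So the length of $L!\,P$ is at most $Y^{c(L+KM)}\sum|f_{b,i}|$. We conclude by Proposition \ref{prop:aux} and (\ref{eq:param}).

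(b) \emph{The harmonic case.} By (\ref{eq:shape}), for each monomial $b$ of degree $\leq K$ the polynomial
\[
m!^{-WK}\;b\big(A(t-1)\cdots A(t-m)\big)\prod_{i=1}^{m}(t-i)^{WK}
\]
is a sum of at most $(m+1)^{WK}$ terms of the form
\[
\pm\,\xi\prod_{i=1}^{m}i^{-e_{i}}(1-t/i)^{WK-e_{i}},\qquad\xi\in\mu_{N},\quad e_{i}\geq0,\quad\sum e_{i}\leq WK .
\]
Its length is thus at most $e^{cKM}$. Moreover,
\[
\binom{t-m}{i}=(-1)^{i}\binom{m+i-1}{i}\prod_{l=m}^{m+i-1}(1-t/l)
\]
has length at most $4^{m+L}$ for $i<L$. So $m!^{-WK}\gamma$ has size at most $\exp(cK^{-1/2}Y)$. Let
\[
\Delta=\lcm(1,\ldots,m)^{WK}\,\Delta(m,WK)\,\Delta(m+L,1).
\]
By Lemma \ref{lem:denom}, $\Delta\,m!^{-WK}\gamma\in\cO$. Since $o\leq K^{c}$, we have $\log\Delta\leq c(L+KM)\log K$. We take $\theta=\Delta\,m!^{-WK}$ and use (\ref{eq:param}).
\end{proof}

\subsection{Counting the primes}

\begin{Proposition}\label{prop:count}
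There are $C,\kappa>0$ such that, for all integers $2\leq r\leq Y$, the number of primes $p\in[n_{0},Y]$ with $r_{p}\geq r$ is at most $Cr^{-\kappa}Y$. In the harmonic case it is at most $Cr^{-\kappa}Y/\log Y$.
\end{Proposition}

\begin{proof}
For $r<K_{0}^{C_{0}}$ this follows from Chebyshev's bound. Otherwise, let $K=\lfloor r^{1/C_{0}}\rfloor$, so that \S3.1 applies. The norm of $\theta\gamma$ is a non-zero rational integer, and it is divisible by each prime considered in Proposition \ref{prop:div}. The sum of $\log p$ over the primes $p\leq L+2M+c$ is at most $cK^{-1/2}Y$. By Proposition \ref{prop:size},
\[
\sum_{n_{0}\leq p\leq Y,\ r_{p}\geq r}\log p\leq c\,K^{-1/2}\,Y\,\Theta' .
\]
So the number of these primes is at most $\sqrt{Y}+cK^{-1/2}Y\Theta'/\log Y$. This gives both bounds with $\kappa=1/(3C_{0})$.
\end{proof}

The first assertion is part (i) of the theorem.

\begin{Remark}\label{rem:limit}
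In codimension one, the factor $K^{-2}$ in (\ref{eq:hilbert}) becomes $K^{-1}$. The logarithmic height of $F$ is then bounded only by $cY^{2}\Theta/L$, whatever $K$ is, while the denominators of \S3.3 contribute a multiple of $L$. No choice of $L$ makes both terms $o(Y)$. This is the reason why one relation is left in part (iii).
\end{Remark}

\section{Application: algebraic independence of cyclotomic multiple harmonic values}

We determine the algebra $R_{A}$ of the harmonic system (\S4.1) and deduce parts (ii) and (iii) of the theorem (\S4.2). We end with consequences of part (i) (\S4.3).

\subsection{The algebra of the harmonic system}

Statements like the next one are well known (compare \cite{AS}). We include the usual argument in the form which we need.

\begin{Lemma}\label{lem:indep}
The sequences $(\xi^{n}H_{n}(w))_{n}$, for $\xi\in\mu_{N}$ and $w$ a word, satisfy for large $n$ no non-trivial linear relation with coefficients in $k(n)$.
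\end{Lemma}

\begin{proof}
Suppose that $\sum\phi_{w,\xi}(n)\xi^{n}H_{n}(w)=0$ is such a relation. Choose it so that the largest depth $d$ which occurs is minimal, and then so that the number of terms of depth $d$ is minimal. We may assume $\phi_{w_{1},\xi_{1}}=1$ for some $w_{1}$ of depth $d$.

Write the relation at $n+1$ using (\ref{eq:rec}), divide by $\xi_{1}$, and subtract the relation at $n$. The result has fewer terms of depth $d$, so all its coefficients vanish. In depth $d$ this says $(\xi/\xi_{1})\phi_{w,\xi}(x+1)=\phi_{w,\xi}(x)$. Hence each non-zero $\phi_{w,\xi}$ of depth $d$ is constant and has $\xi=\xi_{1}$. If $d=0$, the relation has a single term, which is absurd.

If $d>0$, let $w_{1}$ be obtained by appending $(n_{d},\rho)$ to $w'$, and put $\phi=\phi_{w',\xi_{1}\rho}$. The coefficient of index $(w',\xi_{1}\rho)$ gives
\[
\rho\,\phi(x+1)-\phi(x)=-\sum_{l\geq1}\phi_{w'(l,\rho),\,\xi_{1}}\,x^{-l}.
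\]
The right-hand side has exactly one pole in $\mathbb{Z}$. If $\phi$ has no pole in $\mathbb{Z}$, neither has the left-hand side. If $\alpha\leq\alpha'$ are the extreme poles of $\phi$ in $\mathbb{Z}$, the left-hand side has poles at $\alpha-1$ and at $\alpha'$. In both cases we have a contradiction.
\end{proof}

\begin{Proposition}\label{prop:ring}
Let $A$ be the harmonic system of weight $W$. Let $\mathcal{P}_{W}$ be the polynomial ring over $k$ in $t$ and in the $z_{w}$, for $w\in\mathcal{L}$ of weight $\leq W$. Then $R_{A}\simeq(\mathcal{P}_{W})^{N}$, and the map $\mathcal{P}_{W}\to R_{A}$ given by $t\mapsto(n)_{n}$ and $z_{w}\mapsto(H_{n}(w))_{n}$ is the diagonal embedding.
\end{Proposition}

\begin{proof}
By (\ref{eq:rec}), the non-zero entries of $U_{n}$ are $1$, $n-1$ and, up to constant roots of unity, the $\xi^{n}H_{n}(w)$ with $w$ of weight $\leq W$. Let $\mathcal{H}_{W}$ be the subalgebra of the quasi-shuffle algebra generated by the words of weight $\leq W$, and let $k[\mu_{N}]\simeq k^{N}$ be the group algebra of $\mu_{N}$. We get a surjective homomorphism $k[t]\otimes k[\mu_{N}]\otimes\mathcal{H}_{W}\to R_{A}$, which is injective by Lemma \ref{lem:indep}. The quasi-shuffle algebra is graded by the weight and is free commutative on $\mathcal{L}$ \cite{Hoffman}. So $k[t]\otimes\mathcal{H}_{W}=\mathcal{P}_{W}$.
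\end{proof}

\subsection{End of the proof of the theorem}

We prove part (ii).

\begin{proof}
Choose $W$ such that $f_{1},\ldots,f_{g}\in\mathcal{P}_{W}$. The prime ideals of height one of $\mathcal{P}_{W}$ are principal, so none of them contains all the $f_{i}$. Thus $\dim\mathcal{P}_{W}/(f_{1},\ldots,f_{g})\leq\dim\mathcal{P}_{W}-2$. By Proposition \ref{prop:ring}, the images of the $f_{i}$ in $R_{A}$ satisfy (\ref{eq:codim}). We apply the harmonic case of Proposition \ref{prop:count}.
\end{proof}

We deduce part (iii).

\begin{proof}
Any finite family of asymptotic relations on $S$ has a common non-constant factor. Indeed, otherwise (ii) would bound the upper density of $S$ by $Cr^{-\kappa}$ for every $r$.

If there is no non-zero asymptotic relation, there is nothing to prove. Otherwise, let $f$ be one. For a non-zero $h\in k[t]$, the valuation $v_{p}(h(p))$ is constant for large $p$. So we may divide $f$ by its factors lying in $k[t]$, and assume that each irreducible factor of $f$ involves some $z_{w}$.

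Suppose that each irreducible factor of $f$ fails to divide some asymptotic relation. These finitely many relations, together with $f$, have no common non-constant factor, which is impossible. So an irreducible factor of $f$ divides all asymptotic relations. We take for $w_{0}$ a word such that $z_{w_{0}}$ occurs in this factor. Then $z_{w_{0}}$ occurs in every non-zero asymptotic relation.
\end{proof}

\subsection{Sequences of arbitrary growth}

\begin{Corollary}\label{cor:polylog}
Under the hypothesis (\ref{eq:codim}), there is $C>0$ such that $\min_{i}v_{p}(u_{p}^{(i)})\leq(\log p)^{C}$ for all primes outside a set of density zero.
\end{Corollary}

\begin{proof}
For large $Y$, apply part (i) with $r=\lceil(\log Y)^{2/\kappa}\rceil$. There are $O(Y/(\log Y)^{2})$ primes $p\leq Y$ with $r_{p}\geq r$, and $r\leq(\log p)^{3/\kappa}$ when $p>\sqrt{Y}$.
\end{proof}

\begin{Example}\label{ex:wilson}
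Let $k=\mathbb{Q}$, $n_{0}=1$, and let $A$ be the diagonal matrix with entries $x$ and $x^{2}+1$. The algebra $R_{A}$ is generated by the sequences $(n-1)!$ and $\prod_{0<m<n}(m^{2}+1)$.

These sequences are algebraically independent. Indeed, a shortest linear relation over $\mathbb{Q}(n)$ between their monomials would give, as in Lemma \ref{lem:indep}, an identity $x^{i}(x^{2}+1)^{j}=\phi(x+1)/\phi(x)$ with $(i,j)\neq(0,0)$. This is impossible, since the orders of the right-hand side add up to zero on each class of $\mathbb{C}/\mathbb{Z}$.

For every prime $p\equiv3\pmod 4$, the congruences
\[
(p-1)!\equiv-1\qquad\text{and}\qquad\prod_{0<m<p}(m^{2}+1)\equiv4
\]
hold modulo $p$. By part (i), for $2\leq r\leq Y$, at most $Cr^{-\kappa}Y$ primes $p\leq Y$ satisfy both of them modulo $p^{r}$.
\end{Example}

\end{document}
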